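\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ord}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inc}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[A degenerate avoided-crossing in all regimes]{Normal form and local scattering matrix for a degenerate avoided-crossing in all regimes}
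\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider Hermitian $2\times2$ semiclassical systems in one dimension whose two characteristic curves have a contact of finite order $m$. Every smooth unfolding of such a system is shown to be microlocally equivalent, modulo $\ord(h^\infty)$, to a first order system with polynomial coefficients. For an avoided-crossing with coupling $\e$, this gives the local scattering matrix to all orders in $h$, with no relation imposed between $\e$ and $h$. In particular, the transition probability is a universal function of $\e h^{-m/(m+1)}$ up to a uniformly small error, including in the critical regime.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
This manuscript is concerned with the two-level system
\begin{equation}\label{sys}
Pw:=\left(hD_x+\begin{pmatrix}V_1(x)&\e\\ \e&V_2(x)\end{pmatrix}\right)w=0,\qquad D_x=-i\frac d{dx},
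\end{equation}
near a zero of $V_1-V_2$ of finite order $m$. When $\e=0$, the characteristic set consists of the two curves $\xi+V_j(x)=0$. The local scattering matrix tells how a solution arriving along these curves is redistributed when it leaves. The relevant parameters are
\[
\hbar:=h^{\frac1{m+1}},\qquad \mu:=\e h^{-\frac m{m+1}}.
\]

For $m=1$ the answer is the Landau--Zener formula \cite{Ha,Jo}. Its microlocal version \cite{CLP,CdV2} rests on a normal form, applies to general pseudodifferential systems, and does not depend on the size of $\mu$.

For $m\ge2$, the two extreme regimes have been studied separately. Watanabe \cite{Wa} treated the coupled regime $\mu\gg1$ for analytic coefficients. Higuchi \cite{Hi} computed the leading term of the local scattering matrix in the non-coupled regime $\mu\ll1$, and suggested that a general theory should exist as in the transversal case. Higuchi and Watanabe \cite{HW} combined the two regimes for several crossings, and pointed out that the critical regime $\mu\sim1$ had not been treated. Higuchi, Louatron and Taira \cite{HLT} obtained the leading term for general pseudodifferential systems with a coupling of size $h$, which corresponds to $\mu=\hbar\to0$.

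We prove a normal form for every $m$, valid in a full neighborhood of $\e=h=0$ and to all orders in $h$. We first state its consequence for \eqref{sys}. Pseudodifferential systems and arbitrary unfoldings are treated in Section~\ref{S:gen}.

\subsection{Assumptions and main result}
\begin{condition}\label{C1}
$V_1$ and $V_2$ are real and smooth near $x=0$, and $V_1-V_2$ has a zero of finite order $m\ge1$ there.
\end{condition}
Exchanging the components if necessary, we assume $(V_1-V_2)^{(m)}(0)>0$. Define an increasing local diffeomorphism $\phi_0$ and real numbers $\kappa_j$ by
\begin{equation}\label{phi0}
\frac12\int_0^{\phi_0(y)}(V_1-V_2)\,dx=\frac{y^{m+1}}{m+1},\qquad \phi_0'(y)\sim\sum_{j\ge0}\kappa_jy^j .
\end{equation}
Thus $\kappa_0=\bigl(2\cdot m!/(V_1-V_2)^{(m)}(0)\bigr)^{1/(m+1)}$.

Fix a small annulus around $\rho_0=(0,-V_1(0))$. For small $\e$, it meets the characteristic set in four arcs $\gamma_{j,\bullet}$, $j=1,2$, $\bullet=\ell,r$. The arc $\gamma_{j,\bullet}$ is close to $\{\xi+V_j=0\}$, and lies in $x<0$ for $\bullet=\ell$ and in $x>0$ for $\bullet=r$. Near it, any microlocal solution is a multiple $\alpha_{j,\bullet}f_{j,\bullet}$ of a normalized WKB solution (see Subsection~\ref{S:term}). With $\alpha_\bullet={}^t(\alpha_{1,\bullet},\alpha_{2,\bullet})$, the local scattering matrix $T=(t_{jk})$ of \eqref{sys} is defined by $\alpha_r=T\alpha_\ell$.

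We now introduce the model. It involves a sign $\sigma=\pm1$, which is $+1$ for \eqref{sys}. Put $J=\diag(1,\sigma)$ and $Z=\diag(1,-1)$. For $c=(a;b)\in\cV:=\R^{m-1}\times\C^m$, let
\begin{equation}\label{model}
\begin{gathered}
N(c,h)=hD_y+M(y;c),\qquad M=\begin{pmatrix}A&B\\ \sigma\overline B&-A\end{pmatrix},\\
A=y^m+\sum_{j=0}^{m-2}a_jy^j,\qquad B=\sum_{j=0}^{m-1}b_jy^j .
\end{gathered}
\end{equation}
For large $|y|$, the eigenvalues of $M$ are $\pm E$, where $E=\operatorname{sgn}(A)\sqrt Q$ and $Q=A^2+\sigma|B|^2$. Write $E=\Theta'+\ord(y^{-2})$, where $\Theta$ is the sum of a polynomial without constant term and of $\vartheta(c)\log|y|$. By Lemma~\ref{L:WKB}, there are unique fundamental solutions $\Psi_\pm$ of $N\Psi=0$ with $\Psi_\pm e^{i\Theta Z/h}\to\Id$ as $y\to\pm\infty$. Define
\[
\Psi_-=\Psi_+\cT(c,h).
\]
The matrix $\cT$ is smooth in $c$, and belongs to $\mathrm{SU}_\sigma:=\{U;\ U^*JU=J,\ \det U=1\}$.

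For $\tau>0$, let $c^{[\tau]}$ have the components $\tau^{j-m}a_j$ and $\tau^{j-m}b_j$. The dilation $y=\tau t$ gives
\begin{equation}\label{dil}
\cT(c,h)=\tau^{i\vartheta(c)Z/h}\,\cT\bigl(c^{[\tau]},h\tau^{-m-1}\bigr)\,\tau^{-i\vartheta(c)Z/h}.
\end{equation}
The choice $\tau=\hbar$ reduces everything to the $h$-independent function $\cT(\cdot,1)$. Finally, let $c_*=(0;1,0,\dots,0)$, which corresponds to $A=y^m$, $B=1$, and for $\sigma=1$ put
\[
\cP_m^+(\beta)=|\cT_{12}(\beta c_*,1)|^2 .
\]
This is the transition probability for $D_t+\left(\begin{smallmatrix}t^m&\beta\\ \beta&-t^m\end{smallmatrix}\right)$.

\begin{theorem}\label{T1}
Assume Condition~\ref{C1}. There exist $\e_0,h_0>0$, normalized WKB solutions $f_{j,\bullet}$, and a function $c=c(\e,h)$, smooth up to $\e=h=0$, with
\begin{equation}\label{coef}
a_j=\ord(\e^2),\qquad b_j=\e\bigl(\kappa_j+\ord(\e^2+h)\bigr),
\end{equation}
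such that the following holds uniformly for all $0\le\e\le\e_0$ and $0<h\le h_0$. The space of microlocal solutions near $\rho_0$ is two-dimensional, and
\begin{equation}\label{main}
T=\Delta\,\cT(c^{[\hbar]},1)\,\Delta^{-1}+\ord(h^\infty),\qquad \Delta=\hbar^{\,i\vartheta(c)Z/h}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] For every $k$ and every choice of normalized WKB solutions,
\[
|t_{12}|^2=\cP_m^+(\kappa_0\mu)+\ord\bigl(h^{\frac2{m+1}}(1+\mu)^{-k}\bigr).
\]
\item[(ii)] For $\mu$ in any bounded interval, there is a complete expansion $\Delta^{-1}T\Delta\sim\sum_{k\ge0}\hbar^kT_k(\mu)$, with smooth $T_k$ and $T_0(\mu)=\cT(\kappa_0\mu c_*,1)$.
\end{enumerate}
\end{theorem}

\subsection{Consistency with other studies}
For $m\ge2$ and small $\mu$, Formula~\eqref{main} gives, modulo $\ord(h^\infty)$,
\begin{equation}\label{small}
t_{11}=1+\ord(\mu^2),\qquad t_{12}=-i\mu\Bigl(\kappa_0\int_\R e^{2it^{m+1}/(m+1)}dt+\ord(\hbar+\mu^2)\Bigr).
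\end{equation}
This is the formula of \cite[Theorem~1]{Hi}, in the same normalization (see Subsection~\ref{S:small}). As $\beta\to\infty$, $\cP_m^+(\beta)$ tends faster than any power to $0$ for even $m$, and to $1$ for odd $m$ (Lemma~\ref{L:large}). For $m=1$, one has the classical value $\cP_1^+(\beta)=1-e^{-\pi\beta^2}$. For $m\ge2$ we do not give a closed expression. Models with a power-law sweep have been studied in physics \cite{VS,LS}.

Our remainders are additive and $\ord(h^\infty)$, so they do not capture the exponentially small terms found in \cite{Wa} under analyticity. We also do not treat the non-Hermitian symbols allowed in \cite[Theorem~2]{Hi} and \cite{HLT}.

Several ideas in the proof come from elsewhere. Polynomial models for coalescing turning points of analytic equations appear in \cite{Si}, and versal deformations are used for scalar semiclassical operators in \cite{CdV1}. We use Moser's path method \cite{Mo}. Its linearized equation reduces to the one which governs deformations of the forms $f(x)(dx)^\alpha$, studied by Kostov \cite{Ko1,Ko2}. We solve that equation in $C^\infty$ on a fixed domain by adapting Mather's proof of the division theorem \cite{Ma}. The principal symbol step of Subsection~\ref{S:prep} is a symmetric preparation theorem of the type proved by Dencker \cite{De}.

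\subsection{Terminologies of semiclassical and microlocal analysis}\label{S:term}
We use the Weyl calculus and Fourier integral operators as in \cite{Zw}. Symbols are smooth in $(x,\xi)$, in the parameters and in $h\ge0$. All estimates are uniform in the parameters. A family $u$ is \emph{tempered} if $\|u\|_{L^2}=\ord(h^{-C})$ for some $C$. It is a \emph{microlocal solution} in $\Omega$ if, in addition, $\chi^wPu=\ord(h^\infty)$ for all $\chi\in C_c^\infty(\Omega)$.

Let $\gamma$ be one of the four arcs. Take a cutoff $\chi$ which equals $1$ on the inner side of the annulus and $0$ on its outer side. Take a cutoff $\psi$ supported near $\gamma$ and equal to $1$ near $\gamma\cap\operatorname{supp}d\chi$. The \emph{flux} of a microlocal solution through $\gamma$ is the microlocal Wronskian (cf.\ \cite{HS})
\begin{equation}\label{flux}
\mathcal F_\gamma(u)=\tfrac ih(\psi^wP\chi^wu,u)_{L^2}.
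\end{equation}
A \emph{normalized WKB solution} is a microlocal solution near $\gamma$ which is a Lagrangian distribution with a classical symbol and has flux $\pm1+\ord(h^\infty)$. The sign is $+$ on the incoming arcs. Such a solution is unique up to a phase factor, so the moduli of the entries of the local scattering matrix are intrinsic modulo $\ord(h^\infty)$.

We call the space of microlocal solutions near $\rho_0$ \emph{two-dimensional} if the following holds for some fixed neighborhoods $\Omega'\subset\Omega$ of $\rho_0$, with $\Omega'$ containing the arcs. Any pair of incoming coefficients of size $\ord(h^{-C})$ is realized by a microlocal solution in $\Omega$, and determines it microlocally in $\Omega'$.

\subsection{Plan of the manuscript}
Section~\ref{S:gen} states the general results. The normal form is proved in Section~\ref{S:nf}, and the model is studied in Section~\ref{S:model}. Section~\ref{S:end} combines the two.

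\section{Generalization}\label{S:gen}
\subsection{Setting and normal form}
Let $P=p^w(x,hD_x;\lambda,h)$, where $p$ is a Hermitian $2\times2$ symbol depending smoothly on a finite-dimensional parameter $\lambda$ near $0$.

\begin{condition}\label{C2}
At $\lambda=h=0$ one has $p=\diag(p_1,p_2)$ near a point $\rho_0$, with $p_j(\rho_0)=0$ and $dp_j(\rho_0)\ne0$. The contact order $m=\min\{k;\ H_{p_1}^kp_2(\rho_0)\ne0\}$ is finite.
\end{condition}

Nothing is assumed about the dependence on $\lambda$ beyond smoothness. For instance, $\lambda$ may contain a coupling constant together with an energy which splits the tangency into transversal crossings, as in \cite{AFH}. The coupling may also vanish at $\rho_0$.

For $m\ge2$, put $\sigma=1$ if $H_{p_1}(\rho_0)$ and $H_{p_2}(\rho_0)$ point in the same direction, and $\sigma=-1$ otherwise. For $m=1$, put $\sigma=1$. In suitable linear canonical coordinates centered at $\rho_0$, both $\p_\xi p_j$ are non-zero and their product has the sign $\sigma$. Each $p_j$ is then a non-vanishing multiple of a function $\xi+V_j(x)$.

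We exchange the indices and replace $P$ by $-P$ if necessary; this affects neither the equation nor the transition probability. The canonical change of variables $x=\phi_0(y)$, $\xi+\frac12(V_1+V_2)=\eta/\phi_0'(y)$ then gives
\begin{equation}\label{coord}
p_1=e_1^2\,(\eta+y^m),\qquad p_2=\sigma e_2^2\,(\eta-y^m),\qquad e_j>0 .
\end{equation}
The labels $\ell$ and $r$ refer to the sign of $y$.

\begin{theorem}\label{T2}
Assume Condition~\ref{C2}. There exist a smooth function $c(\lambda,h)\in\cV$ with $c(0,0)=0$, and an elliptic matrix-valued Fourier integral operator $\cU(\lambda,h)$, such that
\[
\cU^*P\,\cU=J\,N\bigl(c(\lambda,h),h\bigr)+\ord(h^\infty)
\]
microlocally in a fixed neighborhood of $(0,0)$, uniformly for $\lambda$ near $0$. The canonical transformation of $\cU$ is smooth in $\lambda$, and maps $(0,0)$ to $\rho_0$ when $\lambda=0$.
\end{theorem}

\subsection{The local scattering matrix}
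For $\sigma=1$, the incoming and outgoing data are $\alpha_\ell$ and $\alpha_r$. For $\sigma=-1$, they are $(\alpha_{1,\ell},\alpha_{2,r})$ and $(\alpha_{1,r},\alpha_{2,\ell})$. The local scattering matrix $S=(s_{jk})$ maps the incoming data to the outgoing data. For the model it is the unitary matrix
\[
\mathcal S(c,h)=\cT(c,h)\quad(\sigma=1),\qquad
\mathcal S(c,h)=\frac1{\cT_{22}}\begin{pmatrix}1&\cT_{12}\\-\cT_{21}&1\end{pmatrix}\quad(\sigma=-1).
\]
Put $\cP(c,h)=|\mathcal S_{12}(c,h)|^2$ and $\cP_m^\sigma(\beta)=\cP(\beta c_*,1)$, where the superscript is the sign of $\sigma$.

If $\sigma=1$, we call every pair $(c,h)$ \emph{admissible}. If $\sigma=-1$, fix any $R>0$, and call $(c,h)$ admissible when
\begin{equation}\label{adm}
|c^{[\hbar]}|\le R,\qquad\text{or}\qquad |c^{[\tau]}-\omega c_*|\le\theta\quad\text{for some }\tau>0,\ \omega\in\C,\ |\omega|=1.
\end{equation}
The small constant $\theta$ depends only on $m$, and is fixed in Subsection~\ref{S:stab}.

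\begin{theorem}\label{T3}
Assume Condition~\ref{C2}. There are normalized WKB solutions such that, uniformly for small $(\lambda,h)$ with $(c(\lambda,h),h)$ admissible, the space of microlocal solutions near $\rho_0$ is two-dimensional and
\[
S=\mathcal S\bigl(c(\lambda,h),h\bigr)+\ord(h^\infty).
\]
\end{theorem}

For an avoided-crossing, admissibility is automatic for both signs.

\begin{theorem}\label{T4}
Assume Condition~\ref{C2} with $\lambda=\e\in\R$, and
\[
p=\begin{pmatrix}p_1&\e W\\ \e\overline W&p_2\end{pmatrix}+\ord(\e^2+h),\qquad W(\rho_0)\ne0 .
\]
Then Theorem~\ref{T3} applies to all small $\e\ge0$ and $h>0$. For every $k$,
\[
|s_{12}|^2=\cP_m^\sigma(\kappa\mu)+\ord\bigl(\hbar(1+\mu)^{-k}\bigr),\qquad
\kappa=|W(\rho_0)|\left(\frac{4(m!)^2}{|H_{p_1}^mp_2(\rho_0)\,H_{p_2}^mp_1(\rho_0)|}\right)^{\frac1{2m+2}} .
\]
For bounded $\mu$, the matrix $S$ has a complete expansion in powers of $\hbar$, up to the explicit phases in \eqref{dil} with $\tau=\hbar$.
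\end{theorem}

The power of $\hbar$ in this error is optimal, since replacing $\e W$ by $(\e+h)W$ replaces $\mu$ by $\mu+\hbar$.

\begin{remark}
Some restriction is needed in Theorem~\ref{T3} when $\sigma=-1$. Take $m=2$, $A=y^2-a$ and $B=b$, with $0<b<a$ arbitrarily small. The characteristic set $\eta^2=Q(y)$ then has a closed component. For $h$ satisfying its Bohr--Sommerfeld rule, this component carries a microlocal solution with no incoming part.
\end{remark}

\section{Reduction to the polynomial model}\label{S:nf}
A \emph{box} is a product of compact intervals centered at $0$. A function is smooth on a box if it is the restriction of a $C_c^\infty$ function. In this section, $\ord(h^\infty)$ denotes a smooth function which is flat at $h=0$, and a prime denotes the derivative in the space variable.

We use two forms of the Malgrange preparation theorem \cite[Chapter~IV]{GG}, for smooth germs in $(x,\nu)\in\R\times\R^l$.
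\begin{itemize}
\item If $f(\cdot,0)$ vanishes to order exactly $n$, then $f$ is the product of a non-vanishing function and a monic polynomial in $x$ of degree $n$ with smooth coefficients. The factors can be taken real if $f$ is real.
\item Let $\mathcal M$ be a finitely generated module over the germs in $(x,\nu)$. If finitely many elements span $\mathcal M/\sum\nu_j\mathcal M$ over $\R$, then they generate $\mathcal M$ over the germs in $\nu$.
\end{itemize}

\subsection{A division lemma}
\begin{lemma}\label{L:div}
Let $I\times\Lambda$ be a box, and let $q(x,\nu)$ be a monic polynomial in $x$ of degree $n\ge2$ with coefficients in $C^\infty(\Lambda)$. Every $f\in C^\infty(I\times\Lambda)$ can be written in each of the two forms
\[
f=qY+f_0,\qquad f=qY'+\tfrac32q'Y+f_0,
\]
where $Y\in C^\infty(I\times\Lambda)$ and $f_0$ is a polynomial in $x$ of degree less than $n$ with coefficients in $C^\infty(\Lambda)$. If $q$ and $f$ are real, $Y$ and $f_0$ can be taken real.
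\end{lemma}
\begin{proof}
Extend the data, and work on a slightly larger box. Write $f=\sum_{k\ge1}f_k$ by a dyadic partition of the Fourier transform in $x$. Fix $k$ and put $\delta=2^{-k}$. The function $f_k$ is entire in $x$, and for all $l$ and $\gamma$,
\begin{equation}\label{fk}
|\p_\nu^\gamma f_k(z,\nu)|\le C_{l,\gamma}\,\delta^l\langle z\rangle^{-l}\qquad(|\im z|\le2\delta).
\end{equation}
Given $\nu_*$, choose $\delta_*\in[\delta,2\delta]$ such that the lines $\im z=\pm\delta_*$ are at distance at least $\delta/(2n+2)$ from the $n$ roots of $q(\cdot,\nu_*)$. On these lines,
\begin{equation}\label{lower}
|q(z,\nu)|\ge C^{-1}\delta^n\langle z\rangle^n\qquad\text{if }|\nu-\nu_*|\le C^{-1}\delta^n,
\end{equation}
with $C$ independent of $k$ and $\nu_*$. By Cauchy's formula, $f_k(x)$ is the integral of $f_k(z)/(2\pi i(z-x))$ over the two lines. We therefore divide the kernel.

For the first form, use
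\[
\frac1{z-x}=q(x)\,\frac1{q(z)(z-x)}+\frac{q(z)-q(x)}{q(z)(z-x)}.
\]
For the second, put $L=q(x)\p_x+\frac32q'(x)$. Expanding $q(x)$ and $q'(x)$ at $x=\zeta$, we find a polynomial $\varpi(x,\zeta)$ of total degree at most $n-2$ such that
\[
L\frac1{\zeta-x}=\frac{q(\zeta)}{(\zeta-x)^2}+\frac{q'(\zeta)}{2(\zeta-x)}+\varpi
=-q(\zeta)^{3/2}\,\p_\zeta\frac{q(\zeta)^{-1/2}}{\zeta-x}+\varpi .
\]
On the horizontal half-line $\zeta\in z+\R_+$, take the continuous branch of $q(z)^{1/2}q(\zeta)^{-3/2}$ which equals $1/q(z)$ at $\zeta=z$. Multiplying by it and integrating gives
\[
\frac1{z-x}=L\int_{z+\R_+}\frac{q(z)^{1/2}}{q(\zeta)^{3/2}}\frac{d\zeta}{\zeta-x}
-\int_{z+\R_+}\frac{q(z)^{1/2}}{q(\zeta)^{3/2}}\,\varpi(x,\zeta)\,d\zeta .
\]
The integrals converge, and the last one is a polynomial in $x$.

In both forms, \eqref{lower} and $|\im z|\ge\delta$ show that each $(x,\nu)$-derivative of the quotient and of the remainder is $\ord((\langle z\rangle/\delta)^C)$, with $C$ depending only on $n$ and the order of the derivative. By \eqref{fk}, we obtain a division of $f_k$ on the ball in \eqref{lower}, all of whose derivatives are $\ord(\delta^\infty)$.

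Patch these divisions with a partition of unity in $\nu$ at the scale $\delta^n$, with bounded overlap. Its derivatives are bounded by powers of $\delta^{-1}$, and it commutes with $q$ and $L$. The sum over $k$ then converges in $C^\infty$. For real data, take real parts.
\end{proof}

\subsection{Normal form for first order systems}
Let $\g$ be the real space of traceless matrices $K$ such that $JK$ is Hermitian. The Lie algebra of $\mathrm{SU}_\sigma$ is $i\g$, and $i[\g,\g]\subset\g$. Put $(K,R)=\frac12\tr(KR)\in\R$. From $KR+RK=2(K,R)\Id$ we get
\begin{equation}\label{lag}
(K,K)R=(K,R)K+i[K,G],\qquad G=-\tfrac i4[K,R]\in\g .
\end{equation}
For a real function $X$ and a $\g$-valued function $G$, define
\[
\cL_K(X,G)=(XK)'+i[K,G].
\]
For $c\in\cV$, write $\underline c=M(x;c)-x^mZ$. This is linear in $c$.

\begin{lemma}\label{L:hom}
Let $K(x,\nu)\in\g$ be smooth near $0$, with $K(x,0)=x^mZ$. There is a box $I\times\Lambda$ such that every $R\in C^\infty(I\times\Lambda;\g)$ can be written as
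\begin{equation}\label{hom}
R=\cL_K(X,G)+hG'+\underline\gamma+\ord(h^\infty),
\end{equation}
where $X(x,\nu,h)$, $G(x,\nu,h)$ and $\gamma(\nu,h)\in\cV$ are smooth on this box for $|h|\le1$.
\end{lemma}
\begin{proof}
We first solve the equation at $h=0$. The range of $\cL_K$ is a $C^\infty(\Lambda)$-module, and we write $\equiv$ for congruence modulo this range.

\emph{Finite generation.} Put $Q=(K,K)$, so that $Q(x,0)=x^{2m}$. On some box, $Q=u^2q$ with $u>0$ and $q$ real and monic of degree $2m$. The first part of Lemma~\ref{L:div} gives $R=QR_1+R_0$, where $R_0$ is a polynomial of degree less than $2m$. By \eqref{lag}, $QR_1\equiv fK$ with $f=(K,R_1)$. Again by \eqref{lag}, and since $(K,K')=Q'/2$, every real function $Y$ satisfies
\[
0\equiv(QYK)'=(QY)'K+YQK'\equiv\bigl(QY'+\tfrac32Q'Y\bigr)K .
\]
For $Y=u^{-3}Y_1$, the last bracket equals $u^{-1}(qY_1'+\frac32q'Y_1)$. The second part of Lemma~\ref{L:div}, applied to $uf$, thus gives $fK\equiv u^{-1}f_0K$ with $\deg f_0<2m$. Hence the quotient by the range of $\cL_K$ is generated over $C^\infty(\Lambda)$ by finitely many elements $F_i$.

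\emph{Choice of generators.} At $\nu=0$, the $(1,1)$-entry of $\cL_K(X,G)$ is $(x^mX)'$ and its $(1,2)$-entry is $2ix^mG_{12}$. By Taylor's formula, $F_i(\cdot,0)=\cL_{x^mZ}(X_i,G_i)+\underline{\gamma_i}$ for some $X_i(x)$, $G_i(x)$ and $\gamma_i\in\cV$. Consequently $F_i\equiv\underline{\gamma_i}+\sum_l\nu_lR_{il}$ with smooth $R_{il}$. Expressing $R_{il}$ in terms of the generators, we get
\[
F_i\equiv\underline{\gamma_i}+\sum_jC_{ij}(\nu)F_j,\qquad C_{ij}(0)=0 .
\]
Shrink $\Lambda$, once and for all, so that $\Id-(C_{ij})$ is invertible. Every $F_i$ is then congruent to some $\underline{\gamma(\nu)}$. Since a smooth function on the smaller box extends to the larger one, \eqref{hom} is solvable at $h=0$ for every $R$.

\emph{Dependence on $h$.} On this fixed box, solve successively
\[
R=\cL_K(X_0,G_0)+\underline{\gamma_0},\qquad -G_k'=\cL_K(X_{k+1},G_{k+1})+\underline{\gamma_{k+1}},
\]
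and take Borel sums of $\sum h^k(X_k,G_k,\gamma_k)$.
\end{proof}

\begin{proposition}\label{P:ode}
Let $H(x,\nu)\in\g$ be smooth near $0$, with $H(x,0)=x^mZ$. There are smooth germs $\phi(y,\nu,h)\in\R$, $U(y,\nu,h)\in\mathrm{SU}_\sigma$ and $c(\nu,h)\in\cV$, equal to $y$, $\Id$ and $0$ at $\nu=0$, such that
\begin{equation}\label{nf}
U^{-1}(\phi'\,H\circ\phi)U+U^{-1}hD_yU=M(y;c)+\ord(h^\infty).
\end{equation}
They can be chosen with the following properties.
\begin{enumerate}
\item[(a)] $\p_{\nu_l}a_j(0,0)$ and $\p_{\nu_l}b_j(0,0)$ are the Taylor coefficients of $x^j$ in $\p_{\nu_l}H_{11}(x,0)$ and $\p_{\nu_l}H_{12}(x,0)$.
\item[(b)] If $\nu\in\R$ and $H(x,-\nu)=ZH(x,\nu)Z$, then $\phi$, $a$ and the diagonal of $U$ are even in $\nu$, while $b$ and the off-diagonal part of $U$ are odd.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{L:hom} to $K=H(x,\nu)+\underline c$, with the parameters $(\nu,c)$. We obtain
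\begin{equation}\label{homl}
\p_{\nu_l}H=\cL_K(X_l,G_l)+hG_l'+\underline{\gamma_l}+\ord(h^\infty).
\end{equation}
Fix small $\nu$ and $h$. For $0\le s\le1$, define $c_s$ by
\[
\dot c_s=-\sum_l\nu_l\gamma_l(s\nu,c_s,h),\qquad c_1=0 .
\]
Put $K_s=H(\cdot,s\nu)+\underline{c_s}$. Let $X_s$ and $G_s$ be $\sum\nu_lX_l$ and $\sum\nu_lG_l$ evaluated at $(s\nu,c_s,h)$. Then
\[
K_1=H(\cdot,\nu),\qquad K_0=M(\cdot\,;c_0),\qquad \dot K_s=\cL_{K_s}(X_s,G_s)+hG_s'+\ord(h^\infty).
\]
Next solve
\[
\dot\phi_s=-X_s\circ\phi_s,\qquad \dot U_s=-i(G_s\circ\phi_s)U_s,\qquad \phi_s|_{s=0}=y,\quad U_s|_{s=0}=\Id .
\]
All these vector fields are $\ord(|\nu|)$. Hence the solutions exist on $[0,1]$ for small $(y,\nu)$, and are smooth in all variables. Differentiation gives
\begin{multline*}
\frac d{ds}\Bigl(U_s^{-1}(\phi_s'\,K_s\circ\phi_s)U_s+U_s^{-1}hD_yU_s\Bigr)\\
=U_s^{-1}\phi_s'\,\bigl(\dot K_s-\cL_{K_s}(X_s,G_s)-hG_s'\bigr)\circ\phi_s\;U_s=\ord(h^\infty).
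\end{multline*}
This proves \eqref{nf} with $\phi=\phi_1$, $U=U_1$ and $c=c_0$.

We have $\p_{\nu_l}c(0,0)=\gamma_l(0,0,0)$. The entries of $\cL_{x^mZ}(X,G)$ are $\ord(x^{m-1})$ on the diagonal and $\ord(x^m)$ off it, so (a) follows from \eqref{homl}.

For (b), let $\iota(\nu,a,b)=(-\nu,a,-b)$. If $(X,G,\underline\gamma)$ solves \eqref{homl}, then so does
\[
-\bigl(X\circ\iota,\ Z(G\circ\iota)Z,\ Z(\underline\gamma\circ\iota)Z\bigr).
\]
Using the average of the two solutions makes the differential equations above invariant under this symmetry. Uniqueness for them gives (b).
\end{proof}

If $w\circ\phi=U\widetilde w$, then $U^*J=JU^{-1}$ and \eqref{nf} give, for compactly supported $\widetilde w$,
\[
\int\langle J(hD_x+H)w,w\rangle\,dx=\int\langle J(N(c,h)+\ord(h^\infty))\widetilde w,\widetilde w\rangle\,dy .
\]
Thus $\mathcal A:\widetilde w\mapsto w$ satisfies
\begin{equation}\label{cong}
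\mathcal A^*J(hD_x+H)\mathcal A=JN(c,h)+\ord(h^\infty).
\end{equation}

\subsection{Proof of Theorem~\ref{T2}}\label{S:prep}
Quantize the coordinates in \eqref{coord} by a microlocally unitary Fourier integral operator, and multiply on both sides by $\diag(e_1^{-1},e_2^{-1})^w$. We may then assume that $p(y,\eta;0,0)=J(\eta+y^mZ)$.

\emph{Principal symbol.} Put $K=p(y,\eta;\lambda,0)+k$, where $k$ is a Hermitian matrix, and regard $(y,\lambda,k)$ as parameters. When they vanish, $K=\eta J$. Apply the preparation theorem to the module of matrix germs modulo the matrices $KC$. It gives $\p_{\lambda_l}p|_{h=0}=2KC_l+\gamma_l(y,\lambda,k)$. Taking Hermitian parts, we may write
\[
\p_{\lambda_l}p|_{h=0}=C_l^*K+KC_l+\gamma_l,\qquad\gamma_l^*=\gamma_l .
\]
Solve $\dot k_s=-\sum\lambda_l\gamma_l(y,s\lambda,k_s)$ with $k_1=0$. Then solve $\dot g_s=-\sum\lambda_lC_l\,g_s$ with $g_0=\Id$, where $C_l$ is evaluated at $(s\lambda,k_s)$. The matrix $g_s^*\bigl(p(\cdot\,;s\lambda,0)+k_s\bigr)g_s$ is independent of $s$. With $g=g_1$, this gives
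\begin{equation}\label{prep}
g^*\,p(y,\eta;\lambda,0)\,g=\eta J+k^0(y,\lambda),\qquad g|_{\lambda=0}=\Id,\quad k^0(y,0)=y^mJZ,
\end{equation}
on some box, which we now keep fixed.

\emph{Lower order terms.} Write $p^0=\eta J+k^0$ and $q=\det(\eta+Jk^0)$. Then
\[
q\Id=p^0\operatorname{adj}(\eta+Jk^0)J,\qquad \eta\Id=p^0J-k^0J .
\]
By these identities and the first part of Lemma~\ref{L:div}, every smooth matrix on the box has the form $2p^0C+R_0(y,\lambda)$. A Hermitian matrix therefore has the form $C^*p^0+p^0C+R_0(y,\lambda)$ with $R_0$ Hermitian.

If $h^jR$, $j\ge1$, is the first term of the full symbol which depends on $\eta$ after $\eta J$, we replace it by $h^jR_0$ by multiplying by $(\Id-h^jC)^w$ on the right and by its adjoint on the left. Induction and Borel summation reduce $P$ to $J(hD_y+H(y,\lambda,h))$, where $JH$ is Hermitian and $H(y,0,0)=y^mZ$.

\emph{Conclusion.} The trace of $H$ is real. We remove it by conjugating with $\exp(-\frac i{2h}\int_0^y\tr H)$. Now apply Proposition~\ref{P:ode} with $\nu=(\lambda,h)$, and use \eqref{cong}. The phases and changes of variable involved are smooth in $h$. Microlocally they are thus Fourier integral operators associated with their values at $h=0$, with classical amplitudes. The product of all the transformations is the required $\cU$. \qed

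\section{Exact solutions to the model}\label{S:model}
\subsection{Construction of the two bases}
\begin{lemma}\label{L:WKB}
Let $\cK\subset\cV$ be a closed ball and let $d>0$. Assume that $A\ne0$ and $Q>0$ for $|y|\ge d$ and $c\in\cK$. For small $h$, the solutions $\Psi_\pm$ exist, are unique, and take values in $\mathrm{SU}_\sigma$. For $\pm y\ge d$,
\[
\Psi_\pm=F_\pm\,e^{-i\Phi_\pm Z/h},\qquad \Phi_\pm=\Theta+\int_{\pm\infty}^y(E-\Theta').
\]
Here $F_\pm$ has an expansion in powers of $h$ which can be differentiated in $(y,c)$, and $F_\pm-\Id$ is $\ord(|y|^{-1})$ together with all its $(y,c)$-derivatives.
\end{lemma}
\begin{proof}
The ratio $\zeta=w_2/w_1$ of the components of a solution satisfies
\begin{equation}\label{ric}
hD_y\zeta=B\zeta^2+2A\zeta-\sigma\overline B .
\end{equation}
This equation has the formal solution $\sum h^k\zeta_k$ given by
\[
\zeta_0=\frac{\sigma\overline B}{A+E},\qquad 2E\zeta_k=D_y\zeta_{k-1}-B\sum_{0<l<k}\zeta_l\zeta_{k-l},
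\]
where we used $A+B\zeta_0=E$. Each $\zeta_k$ is a symbol in $y$ of order $-1-k(m+1)$, smooth in $c$. Let $\zeta$ be an asymptotic sum, and put
\[
n=\exp\Bigl(-\frac ih\int_{\pm\infty}^yB(\zeta-\zeta_0)\Bigr),\qquad
\Psi^0=\begin{pmatrix}n&-\sigma\overline{n\zeta}\\ n\zeta&\overline n\end{pmatrix}e^{-i\Phi_\pm Z/h}.
\]
The determinant $|n|^2(1+\sigma|\zeta|^2)$ is bounded away from zero. The equation $Nw=0$ is invariant under $w\mapsto{}^t(-\sigma\overline{w_2},\overline{w_1})$. Hence $R=(\Psi^0)^{-1}N\Psi^0$ is $\ord(h^\infty|y|^{-\infty})$, together with all its $(y,c)$-derivatives.

The Volterra equation for $hD_yY+RY=0$, $Y(\pm\infty)=\Id$, gives $Y=\Id+\ord(h^\infty|y|^{-\infty})$ with all derivatives. Take $\Psi_\pm=\Psi^0Y$. Two solutions with the same asymptotics differ by a constant right factor, which must be $\Id$. Finally, $\Psi_\pm^*J\Psi_\pm$ and $\det\Psi_\pm$ are constant in $y$.
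\end{proof}

A dilation with large $\tau$ brings any $(c,h)$ into the scope of the lemma. Thus $\Psi_\pm$ and $\cT$ are always defined and are smooth in $c$. Moreover $\Psi_\pm(\cdot\,;c,1)$ is bounded on $\R$, locally uniformly in $c$. Formula~\eqref{dil} follows from
\[
\tau^{m+1}\Theta(y/\tau;c^{[\tau]})=\Theta(y;c)-\vartheta(c)\log\tau .
\]
Multiplying $b$ by a number $\omega$ with $|\omega|=1$ conjugates $\Psi_\pm$ and $\cT$ by $\diag(\omega,1)$. In particular, $\cP$ is invariant under this rotation and under dilations.

\subsection{A stability estimate}\label{S:stab}
Fix $\theta$ so small that the following holds on $\cK_*=\{|c-c_*|\le\theta\}$. The polynomial $B$ has no zero in $[-2,2]$, and $A^2-|B|^2$ has exactly two real zeros $y_-<y_+$, both simple, with $\frac12<\pm y_\pm<\frac32$.

For $w\in H^1(-d,d)$, put $\alpha_\ell=\Psi_-(-d)^{-1}w(-d)$ and $\alpha_r=\Psi_+(d)^{-1}w(d)$. Let $\inc(w)$ and $\out(w)$ be the corresponding incoming and outgoing data.

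\begin{lemma}\label{L:stab}
Suppose either that $d=2$ and $c\in\cK_*$, or that $d>0$ is fixed, $c$ is small and $(c,h)$ is admissible. Then, for small $h$, with norms taken on $[-d,d]$,
\[
\|w\|_{L^\infty}\le Ch^{-C}\bigl(|\inc(w)|+\|Nw\|_{L^1}\bigr).
\]
\end{lemma}
\begin{proof}
For $\sigma=1$ the propagator is unitary, and Duhamel's formula gives the result. Let $\sigma=-1$ and put $f=Nw$. Since $|\langle Jw,w\rangle'|\le2h^{-1}|f||w|$ and $\Psi_\pm\in\mathrm{SU}_\sigma$,
\[
|\out(w)|^2\le|\inc(w)|^2+2h^{-1}\|f\|_{L^1}\|w\|_{L^\infty}.
\]
It therefore suffices to prove
\begin{equation}\label{ends}
\|w\|_{L^\infty}\le Ch^{-C}\bigl(|w(-d)|+|w(d)|+\|f\|_{L^1}\bigr).
\end{equation}

\emph{The case $d=2$, $c\in\cK_*$.} Outside $[y_-,y_+]$, the form $\mathcal E_1=\langle JMw,w\rangle$ is definite, and
\[
|\mathcal E_1|\ge(|A|-|B|)|w|^2\ge C^{-1}\operatorname{dist}(y,\{y_\pm\})\,|w|^2 .
\]
If $Nw=0$, then $\mathcal E_1'=\langle JM'w,w\rangle$, because $M^2=Q\Id$. By Gronwall's inequality, the propagator is $\ord(h^{-C})$ on $[-2,y_--h]$ and on $[y_++h,2]$. It is bounded on any interval of length $\ord(h)$. Thus, for any fixed $L$, Duhamel's formula bounds $|w|$ by the right-hand side of \eqref{ends} outside $I_0=(y_-+Lh,\,y_+-Lh)$.

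On $I_0$, use $\mathcal E_2=\im\bigl(\overline B|B|^{-1}w_1\overline{w_2}\bigr)$. The equation gives
\[
h(w_1\overline{w_2})'=-iB|w|^2-2iAw_1\overline{w_2}+\ord(|f||w|).
\]
For $L$ large enough, it follows that
\[
-h\mathcal E_2'\ge(|B|-|A|-Ch)|w|^2-C|f||w|\ge h|w|^2-C|f||w|\qquad\text{on }I_0 .
\]
Integrating, we obtain
\[
\|w\|_{L^2(I_0)}^2\le\max_{\p I_0}|w|^2+Ch^{-1}\|f\|_{L^1}\|w\|_{L^\infty}.
\]
The equation also gives $\|w\|_{L^\infty(I_0)}\le Ch^{-1}(\|w\|_{L^2(I_0)}+\|f\|_{L^1})$. Together these estimates prove \eqref{ends}.

\emph{The case of small admissible $c$.} If $c^{[\hbar]}$ is bounded, the propagator is bounded, by the dilation with $\tau=\hbar$. Otherwise, after a rotation of $b$, we have $c^{[\tau]}\in\cK_*$ for some small $\tau$. We may assume that $\widetilde h=h\tau^{-m-1}$ is small, since $c^{[\hbar]}$ is bounded when it is not.

In the variable $t=y/\tau$, the propagator is bounded on each of the half-lines $\pm t\ge2$ by Lemma~\ref{L:WKB}, and the previous case applies on $[-2,2]$. Since $\widetilde h\ge h$ and $\hbar\le\tau\le1$, all losses are powers of $h$. This gives \eqref{ends}.
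\end{proof}

\subsection{The coupled regime}
Put $\cP_\infty=0$ if $\sigma=1$ and $m$ is even, and $\cP_\infty=1$ in the other cases.
\begin{lemma}\label{L:large}
For $|c-c_*|\le\theta/2$, the function $\cP(c,h)-\cP_\infty$ and all its $c$-derivatives are $\ord(h^\infty)$.
\end{lemma}
\begin{proof}
Let $c\in\cK_*$, and let $w$ be the solution on $[-2,2]$ with $\inc(w)=(1,0)$. Differentiate $Nw=0$ and $\inc(w)=(1,0)$ in $c$. By Lemmas~\ref{L:WKB} and~\ref{L:stab} and induction, every $c$-derivative of $w$, and hence of $\cP$, is bounded by a power of $h^{-1}$. By the interpolation inequalities for derivatives, it remains to prove that $\cP-\cP_\infty=\ord(h^\infty)$ on $\cK_*$.

If $\sigma=-1$, then $\det(\eta+M)=\eta^2-Q$ is bounded below by a positive constant for $|y|\le\frac12$. Ellipticity gives $w(0)=\ord(h^\infty)$. Therefore
\[
1-\cP=|\mathcal S_{11}|^2=\langle Jw,w\rangle(0)=\ord(h^\infty).
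\]

If $\sigma=1$, solve \eqref{ric} formally on all of $[-2,2]$, starting from $\zeta_0=(\sqrt Q-A)/B$. This gives an approximate solution of size one with error $\ord(h^\infty)$. By unitarity, it is $\ord(h^\infty)$-close to an exact solution.

A formal solution of \eqref{ric} is determined by its leading term. Hence, at $y=\pm2$, this exact solution is proportional modulo $\ord(h^\infty)$ to the column of $\Psi_\pm$ associated with the eigenvalue $+\sqrt Q$. At $y=2$ this is the first column. At $y=-2$ it is the first column for even $m$ and the second for odd $m$. The claim follows.
\end{proof}

\section{Completion of the proof}\label{S:end}
\subsection{Microlocal connection formula: proof of Theorem~\ref{T3}}
The argument applies to any $\cU$ and $c$ with the properties in Theorem~\ref{T2}. Choose $d,d_1>0$ such that the normal form holds near the closure of $\Omega=\{|y|<3d,\ |\eta|<d_1\}$, and such that, for small $c$, the characteristic set over $|y|\le3d$ lies in $|\eta|<d_1/4$. We take the arcs in $d/2<|y|<d$.

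Define $f_{j,\ell}$ and $f_{j,r}$ by applying $\cU$ to the $j$-th columns of $\Psi_-$ and $\Psi_+$, cut off near the arcs. By Lemma~\ref{L:WKB}, these are WKB solutions. We check that they are normalized.

Substituting $u=\cU w$ in \eqref{flux} replaces $P$ by $JN$, and replaces $\chi^w$ by the pseudodifferential operator $\cU^{-1}\chi^w\cU$. Along the arc, this operator still passes microlocally from $\Id$ to $0$. Changing it by an operator $\Xi$ microlocalized near a compact part of the arc changes the flux by
\[
\tfrac ih(JN\Xi w,w)=\tfrac ih(\Xi w,JNw)=\ord(h^\infty).
\]
So we may use a cutoff $\chi(y)$. If $w$ is the $j$-th column of $\Psi_\pm$, the flux is then $\int\chi'\langle Jw,w\rangle dy=\mp J_{jj}$, as required.

Now let $u$ be a microlocal solution, and put $w=\cU^{-1}u$. By ellipticity, $w$ is microlocally zero in $\Omega\cap\{|\eta|\ge d_1/4\}$. Take $\chi\in C_c^\infty((-3d,3d))$ equal to $1$ on $[-2d,2d]$, and $\varphi\in C_c^\infty((-d_1,d_1))$ equal to $1$ on $[-d_1/2,d_1/2]$. Put $\widetilde w=\varphi(hD_y)\chi w$. Then
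\[
N\widetilde w=\varphi(hD_y)\chi Nw+[N,\varphi(hD_y)]\chi w+\varphi(hD_y)[N,\chi]w .
\]
Each term is $\ord(h^\infty)$ in $L^2(-d,d)$. The first is so by the equation, the second by ellipticity, and the third because $\chi'=0$ on $[-2d,2d]$.

Let $w^{\rm ex}$ be the exact solution of the model with $\inc(w^{\rm ex})=\inc(\widetilde w)$. Lemma~\ref{L:stab} gives $\widetilde w-w^{\rm ex}=\ord(h^\infty)$ on $[-d,d]$. Hence $w$ agrees microlocally with $w^{\rm ex}$ in $\Omega'=\{|y|<d,\ |\eta|<d_1/2\}$. Its outgoing coefficients are thus obtained from the incoming ones by $\mathcal S(c,h)$, modulo $\ord(h^\infty)$.

Conversely, an exact solution with incoming data of size $\ord(h^{-C})$ is tempered on bounded intervals by Lemmas~\ref{L:stab} and~\ref{L:WKB}. After a cutoff, its image under $\cU$ is a microlocal solution. \qed

\subsection{Proof of Theorem~\ref{T4}}
Differentiate \eqref{prep} at $\e=0$. With $p$ reduced as in Subsection~\ref{S:prep},
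\[
\p_\e k^0=\p_\e p+(\p_\e g)^*p+p\,\p_\e g .
\]
Evaluating the $(j,j)$-entry on $\{p_j=0\}$ shows that the diagonal of $\p_\e k^0(y,0)$ vanishes identically. Evaluating the $(1,2)$-entry at the origin gives the value $(W/e_1e_2)(\rho_0)$. By \eqref{coord},
\[
|H_{p_1}^mp_2|=2\cdot m!\,e_1^{2m}e_2^2,\qquad |H_{p_2}^mp_1|=2\cdot m!\,e_2^{2m}e_1^2\qquad\text{at }\rho_0,
\]
so this value has modulus $\kappa$. After a constant rotation of $b$, Proposition~\ref{P:ode}(a) gives
\begin{equation}\label{coef4}
a_j=\ord(\e^2+h),\qquad b_j=\ord(\e+h),\qquad b_0=\kappa\e+\ord(\e^2+h).
\end{equation}

Suppose that $\mu$ is bounded. Since $c(0,0)=0$, the function $c(\mu\hbar^m,\hbar^{m+1})^{[\hbar]}$ is smooth in $(\mu,\hbar)$ up to $\hbar=0$. By \eqref{coef4}, it equals $\kappa\mu c_*+\ord(\hbar)$. Hence $(c,h)$ is admissible for a suitable $R$. Both assertions follow from Theorem~\ref{T3}, \eqref{dil} and Taylor's formula for $\cT(\cdot,1)$.

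Suppose that $\mu$ is large, and put
\begin{equation}\label{tau}
\tau=(\kappa\e)^{1/m}=\hbar(\kappa\mu)^{1/m},\qquad \widetilde h=h\tau^{-m-1}=(\kappa\mu)^{-(m+1)/m}.
\end{equation}
Since $h\le\tau^{m+1}$, \eqref{coef4} gives $c^{[\tau]}=c_*+\ord(\tau)$. For small $\e$, the pair $(c,h)$ is therefore admissible. By Lemma~\ref{L:large},
\[
\cP(c,h)=\cP(c^{[\tau]},\widetilde h)=\cP(c_*,\widetilde h)+\ord(\tau\widetilde h^\infty)=\cP_m^\sigma(\kappa\mu)+\ord(\hbar\mu^{-\infty}).
\]
The remainder $\ord(h^\infty)$ of Theorem~\ref{T3} is absorbed in this error, because $\mu\le h^{-1}$. \qed

\subsection{Proof of Theorem~\ref{T1}}\label{S:small}
Conjugate \eqref{sys} by $\exp(-\frac i{2h}\int_0^x(V_1+V_2))$ and put $x=\phi_0(y)$. The system becomes $hD_y+H$, with
\[
H=y^mZ+\e\,\phi_0'(y)\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Proposition~\ref{P:ode} applies with $\nu=\e$, and its parts (a) and (b) give \eqref{coef}. By \eqref{cong} we have a normal form as in Theorem~\ref{T2}. Theorem~\ref{T3} and \eqref{dil} then give \eqref{main}. Part (ii) follows as in the previous subsection.

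For (i), we use a symmetry. Let $a=0$ and $B=b_0+b_1y$ with real $b_0,b_1$; the term $b_1y$ is absent if $m=1$. Consider the map $w(y)\mapsto\overline{w(-y)}$, followed by the exchange of the components if $m$ is odd. It sends the solutions for $(b_0,b_1)$ to the solutions for $(b_0,-b_1)$. It replaces $\cT$ by $\overline\cT{}^{-1}$, up to that exchange. Since $\cT\in\mathrm{SU}(2)$, the function $\cP$ is even in $b_1$, and so $\p_{b_1}\cP=0$ at $b_1=0$.

For bounded $\mu$, \eqref{coef} gives
\[
c^{[\hbar]}=(0;\kappa_0\mu,\kappa_1\mu\hbar,0,\dots,0)+\ord(\hbar^2).
\]
Hence $\cP(c,h)=\cP_m^+(\kappa_0\mu)+\ord(\hbar^2)$. For large $\mu$, take $\tau$ and $\widetilde h$ as in \eqref{tau} with $\kappa=\kappa_0$. Then
\[
c^{[\tau]}=(0;1,\tau\kappa_1/\kappa_0,0,\dots,0)+\ord(\tau^2).
\]
By the symmetry and Lemma~\ref{L:large}, the error is $\ord(\tau^2\widetilde h^\infty)=\ord(\hbar^2\mu^{-\infty})$. This proves (i). \qed

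\medskip
We finally verify \eqref{small}. The change $b\mapsto-b$ conjugates $F_\pm$ and $\cT$ by $Z$, and both equal $\Id$ when $b=0$. The functions $\vartheta$ and $\Phi_\pm$ are even in $b$, and $\vartheta=0$ when $b=0$. Together with Proposition~\ref{P:ode}(b), this shows that on the arcs, as long as $\e^2/h$ is bounded,
\[
f_{1,\bullet}=e^{-\frac ih\int_0^xV_1}\begin{pmatrix}1+\ord(\e^2/h)\\ \ord(\e)\end{pmatrix},\qquad
f_{2,\bullet}=e^{-\frac ih\int_0^xV_2}\begin{pmatrix}\ord(\e)\\1+\ord(\e^2/h)\end{pmatrix}.
\]
This is the normalization of \cite{Hi}. For $m\ge2$ we also get $\Delta=\Id+\ord(\mu^2\hbar^{m-1}\log(1/h))=\Id+\ord(\mu^2)$. Differentiating the model at $c=0$ gives
\[
\p_\beta\cT_{12}(\beta c_*,1)\big|_{\beta=0}=-i\int_\R e^{2it^{m+1}/(m+1)}dt .
\]
Since $c^{[\hbar]}=\kappa_0\mu c_*+\ord(\mu\hbar)$ for small $\mu$, the parity in $b$ yields \eqref{small}.

\begin{thebibliography}{CdV2}
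\bibitem[AFH]{AFH} M. Assal, S. Fujii\'e and K. Higuchi, \emph{Transition of the semiclassical resonance widths across a tangential crossing energy-level}, arXiv:2402.19219.
\bibitem[CdV1]{CdV1} Y. Colin de Verdi\`ere, \emph{Singular Lagrangian manifolds and semiclassical analysis}, Duke Math. J. 116 (2003).
\bibitem[CdV2]{CdV2} Y. Colin de Verdi\`ere, \emph{Bohr--Sommerfeld phases for avoided crossings}, arXiv:1103.1507.
\bibitem[CLP]{CLP} Y. Colin de Verdi\`ere, M. Lombardi and J. Pollet, \emph{The microlocal Landau--Zener formula}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 71 (1999).
\bibitem[De]{De} N. Dencker, \emph{Symmetric preparation of systems}, arXiv:2601.12458.
\bibitem[GG]{GG} M. Golubitsky and V. Guillemin, \emph{Stable mappings and their singularities}, Graduate Texts in Math. 14, Springer, 1973.
\bibitem[Ha]{Ha} G. A. Hagedorn, \emph{Proof of the Landau--Zener formula in an adiabatic limit with small eigenvalue gaps}, Comm. Math. Phys. 136 (1991).
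\bibitem[HS]{HS} B. Helffer and J. Sj\"ostrand, \emph{Semi-classical analysis for Harper's equation III}, M\'em. Soc. Math. France 39 (1989).
\bibitem[Hi]{Hi} K. Higuchi, \emph{Local scattering matrix for a degenerate avoided-crossing in the non-coupled regime}, arXiv:2306.15465.
\bibitem[HLT]{HLT} K. Higuchi, V. Louatron and K. Taira, \emph{A microlocal Cauchy problem through a crossing point of Hamiltonian flows}, arXiv:2504.13693.
\bibitem[HW]{HW} K. Higuchi and T. Watanabe, \emph{Two-level adiabatic transition probability for small avoided crossings generated by tangential intersections}, arXiv:2404.17777.
\bibitem[Jo]{Jo} A. Joye, \emph{Proof of the Landau--Zener formula}, Asymptotic Anal. 9 (1994).
\bibitem[Ko1]{Ko1} V. P. Kostov, \emph{Versal deformations of differential forms of degree $\alpha$ on a line}, Funct. Anal. Appl. 18 (1984), 335--337.
\bibitem[Ko2]{Ko2} V. P. Kostov, \emph{Versal deformations of differential forms of real degree on the real line}, Math. USSR-Izv. 37 (1991).
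\bibitem[LS]{LS} J. Lehto and K.-A. Suominen, \emph{Superparabolic level glancing models for two-state quantum systems}, arXiv:1205.6604.
\bibitem[Ma]{Ma} J. N. Mather, \emph{Stability of $C^\infty$ mappings I. The division theorem}, Ann. of Math. 87 (1968).
\bibitem[Mo]{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).
\bibitem[Si]{Si} Y. Sibuya, \emph{Uniform simplification in a full neighborhood of a transition point}, Mem. Amer. Math. Soc. 149 (1974).
\bibitem[VS]{VS} N. V. Vitanov and K.-A. Suominen, \emph{Nonlinear level crossing models}, arXiv:quant-ph/9811065.
\bibitem[Wa]{Wa} T. Watanabe, \emph{Adiabatic transition probability for a tangential crossing}, Hiroshima Math. J. 36 (2006).
\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Math. 138, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
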